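\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}

\begin{document}

\title{Bound vertices of longest paths and cycles:\\ a counterexample and a linear lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study the vertices of a longest path or cycle that have all, or almost all, of their neighbours on it. Zhan conjectured that every longest $(x,y)$-path in a $k$-connected graph has $k-1$ internal vertices with no neighbour off the path. We disprove this in a strong form: for every $d$, some 2-connected graph has a longest cycle each vertex of which has at least $d$ neighbours off the cycle. On the other hand, we prove the conjecture up to an absolute constant $K$, with no restriction on the order or the maximum degree: every longest $(x,y)$-path in a $k$-connected graph has $\lfloor k/K\rfloor$ internal vertices with fewer than $K$ neighbours off the path. Consequently, every longest cycle in a $k$-connected graph of minimum degree $\delta$ has $\Omega(k\delta)$ chords once $k$ exceeds a constant. This is a quantitative form of Thomassen's chord conjecture for highly connected graphs, and the resulting order $k^2$ is best possible.
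\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. Let $Q$ be a path or a cycle in a graph $G$. A neighbour of a vertex of $Q$ is an \emph{outside neighbour} if it does not lie on $Q$, and a vertex of $Q$ is \emph{$Q$-bound} if it has no outside neighbour. A \emph{chord} of a cycle is an edge joining two non-consecutive vertices of the cycle.

The theory of long cycles under degree conditions begins with the following theorem.

\begin{theorem}[Dirac \cite{D52}]
A 2-connected graph on $n$ vertices with minimum degree $\delta$ has a cycle of length at least $\min\{2\delta,n\}$.
\end{theorem}

Bondy \cite{B71} showed that one vertex of small degree may be allowed, and Voss \cite{V91} and Ning and Yuan \cite{NY22} described the graphs that come close to equality in these two theorems. Ma, Ning and Zhao \cite{MNZ26} recently obtained extensions to higher connectivity.

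A basic fact in this area, and the starting point of \cite{NY22}, is that the ends of a longest path are bound vertices. By rotating the path one finds $\delta+1$ bound vertices on it (an observation of Chen, see \cite{Z24}). Bound vertices also produce chords: Gupta, Kahn and Robertson proved that a graph of minimum degree $\delta\geq 2$ contains \emph{some} cycle with at least $(\delta+1)(\delta-2)/2$ chords (see \cite{CN26} for this and later results).

A longest cycle has no free end, and neither does a longest path between two given vertices. Whether anything of this picture survives for them is an old question. Its weakest form is already a well-known conjecture from 1976, listed as Problem 65 in \cite{BM08}.

\begin{conjecture}[Thomassen]\label{Conj:Thomassen}
In a 3-connected graph, every longest cycle has a chord.
\end{conjecture}

Thomassen \cite{T97,T18} proved this for cubic graphs, and showed that some longest cycle has a chord when the minimum degree is at least 4. The conjecture also holds for $K_{3,3}$-minor-free graphs \cite{B08}, for graphs of large circumference \cite{WZ25}, and for $n$-vertex graphs whose minimum degree is at least a suitable constant times $\sqrt n$ \cite{H17}. Zhan proposed the full analogue of Chen's observation, which implies Conjecture~\ref{Conj:Thomassen}.

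\begin{conjecture}[Zhan \cite{Z24}]\label{Conj:Zhan}
Let $k\geq 2$, and let $P$ be a longest $(x,y)$-path in a $k$-connected graph. Then $P$ has at least $k-1$ internal $P$-bound vertices.
\end{conjecture}

Zhan verified this by computer for graphs on at most 10 vertices, and Li and Liu \cite{LL24} proved the case $k=2$ for cubic graphs. Our first result shows that the conjecture is false.

\begin{theorem}\label{Thm:example}
For every $d\geq 1$, there is a 2-connected graph with a chordless longest cycle $C$ such that every vertex of $C$ has at least $d$ outside neighbours.
\end{theorem}

Deleting an edge $xy$ from a longest cycle leaves a longest $(x,y)$-path. Hence Theorem~\ref{Thm:example} refutes Conjecture~\ref{Conj:Zhan} for $k=2$, together with its two weaker forms (Conjectures 4 and 6 in \cite{Z24}). It also shows that for $k=2$ the conjecture cannot be rescued by allowing a bounded number of outside neighbours. Our second result says that this relaxation does hold once the connectivity is large, with a linear number of vertices as Zhan predicted.

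\begin{theorem}\label{Thm:main}
Let $K=10^{36}$, and let $P$ be a longest $(x,y)$-path in a $k$-connected graph. Then at least $\lfloor k/K\rfloor$ internal vertices of $P$ have fewer than $K$ outside neighbours.
\end{theorem}

The complete graph $K_{k+1}$ shows that the linear order is best possible. Like Bondy's theorem, Theorem~\ref{Thm:main} can be read as a result that tolerates exceptional vertices: if all but fewer than $\lfloor k/K\rfloor$ vertices of a cycle have $K$ outside neighbours, then a longer cycle exists. It extends the theorem of Gupta, Kahn and Robertson, up to a constant factor, to \emph{every} longest cycle of a highly connected graph.

\begin{corollary}\label{Cor:chords}
Let $G$ be a $k$-connected graph with minimum degree $\delta$, where $k\geq K+2$. Then every longest cycle of $G$ has at least $\frac12\lfloor k/K\rfloor(\delta-K-1)$ chords.
\end{corollary}

We stress that Conjecture~\ref{Conj:Thomassen} for small connectivity, and Conjecture~\ref{Conj:Zhan} in its exact form for $k\geq 3$, are not settled here.

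Our proofs build on several earlier ideas. The counterexample starts from a cubic graph with a cycle whose vertex set lies on no other cycle; such graphs were first constructed by Fleischner \cite{F94}. The approach to chords through second-cycle arguments is due to Thomassen \cite{T97,T18}, who also introduced the Local Lemma into such arguments \cite{T98}. The parity theorem that we use is due to Cameron and Thomassen \cite{CT20}.

The difficulty is that parity yields a second cycle which may be only as long as the first. We pass to a cycle of the same length that omits as many vertices as possible from a prescribed sparse set. We then use the omitted vertices to build a subgraph in which no further cycle of that length is available to the parity argument.

We prove Theorem~\ref{Thm:example} in Section~\ref{Sec:example} and Theorem~\ref{Thm:main} in Section~\ref{Sec:main}. Section~\ref{Sec:remarks} contains the corollaries and some problems.

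\section{Proof of Theorem~\ref{Thm:example}}\label{Sec:example}

We need a cubic graph of Fleischner's type \cite{F94}, and give a small one for completeness.

\begin{lemma}\label{Lem:stable}
There is a cubic graph $\Gamma$ on 18 vertices with a cycle $C_0$ of length 16 such that no other cycle of $\Gamma$ contains $V(C_0)$.
\end{lemma}

\begin{proof}
Let $f$ be a vertex of the Petersen graph $\Pi$. Then $\Pi-f$ is a hexagon together with its three long diagonals, each subdivided once. A Hamilton cycle of $\Pi-f$ consists of the subdivided diagonals and a perfect matching of the hexagon, and both matchings give such a cycle. As $\Pi$ is not Hamiltonian, these two are the only cycles of $\Pi$ containing $V(\Pi)\setminus\{f\}$. Fix a vertex $w$ of the hexagon, with edges $e_1,e_2,e_3$, where $e_1$ lies on a diagonal. One of the two cycles uses $e_1,e_2$, and the other uses $e_1,e_3$.

Take a second copy of $\Pi$, marked with primes. Delete $w$ and $w'$, and join the resulting half-edges in the pairs $e_1e_2'$, $e_2e_1'$ and $e_3e_3'$. Call this graph $\Gamma$. A cycle of $\Gamma$ containing all vertices other than $f$ and $f'$ uses exactly two of the three new edges, and it induces one of the two cycles above in each copy. The first copy forces it to use $e_1e_2'$, and the second forces it to use $e_2e_1'$. Thus there is exactly one such cycle, and it avoids $f$ and $f'$.
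\end{proof}

\noindent{\bf Proof of Theorem~\ref{Thm:example}.}
Let $t=61$. Define a graph $J$ as follows. Start with a path $azv_1v_2\ldots v_t$, called the \emph{spine}, and a further vertex $b$. For each $i$, add $d$ vertices of degree two adjacent to $a$ and $v_i$. Also add $d$ vertices of degree two adjacent to $z$ and $b$. Call $a$, $v_t$ and $b$ the \emph{terminals}. We make two observations.
\begin{itemize}
\item[(a)] A path of $J$ between two terminals has at most $t+6$ vertices. Indeed, besides the $t+2$ vertices of the spine, it can contain $b$, at most one neighbour of $b$, and at most two added neighbours of $a$. Similarly, a cycle of $J$ has at most $t+7$ vertices.
\item[(b)] An $(a,v_t)$-path of $J$ has at most $t+2$ vertices. Indeed, it avoids $b$ and the neighbours of $b$, since $z$ separates them from the rest of $J$. It contains at most one added neighbour of $a$, and if it contains one, then it avoids $z$.
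\end{itemize}

Take $\Gamma$ and $C_0$ from Lemma~\ref{Lem:stable}, and orient $C_0$. Replace each vertex of $C_0$ by a copy of $J$, attaching the entering edge of $C_0$ to $a$, the leaving edge to $v_t$, and the third edge to $b$. Call the resulting graph $G$. The spines and the edges of $C_0$ form a chordless cycle $C$ of length $16(t+2)$, and every vertex of $C$ has at least $d$ outside neighbours. The graph $G$ is 2-connected, since it can be built from $C$ by adding ears.

Let $D$ be any cycle of $G$. By (a), we may assume that $D$ does not lie in one copy of $J$. Only three edges leave each copy, so $D$ meets a copy either in a path between two terminals or not at all. If $D$ misses some copy, then (a) gives
$$|V(D)|\leq 15(t+6)+2<16(t+2).$$
Otherwise, contracting the copies turns $D$ into a cycle of $\Gamma$ containing $V(C_0)$, and this cycle must be $C_0$. Then $|V(D)|\leq 16(t+2)$ by (b). Hence $C$ is a longest cycle of $G$.\hfill$\square$

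\section{Proof of Theorem~\ref{Thm:main}}\label{Sec:main}

We call a vertex \emph{odd} or \emph{even} according to its degree. We first recall the parity theorem, with a short proof by Thomason's lollipop method \cite{Th78}.

\begin{lemma}[Cameron and Thomassen \cite{CT20}]\label{Lem:parity}
Let $xy$ be an edge of a graph that has an odd vertex. Then the number of cycles containing $xy$ and all odd vertices is even.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of paths that start at $x$, use $xy$ first, and contain all odd vertices. We define a graph on $\mathcal P$. Let $Q\in\mathcal P$ end at $u$. For each edge $uw\notin E(Q)$ with $w\neq x$, join $Q$ to $Q+uw$ if $w\notin V(Q)$, and to $Q+uw-ww^+$ otherwise, where $w^+$ follows $w$ on $Q$. If $u$ is even, also join $Q$ to $Q-u$; this path is in $\mathcal P$, since there are at least two odd vertices.

This adjacency relation is symmetric. The degree of $Q$ is odd exactly when $ux$ is an edge not in $Q$, that is, when $Q$ closes to one of the cycles being counted. The lemma follows from the handshaking lemma.
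\end{proof}

Throughout this section, let
$$r=5000,\qquad m=10r,\qquad R=4r(r+1),\qquad L=8mrR,\qquad M=4mrL.$$
Note that $K\geq 13RM$. We use the Lov\'asz Local Lemma in its symmetric and general forms, and the Chernoff bound; see \cite{AS16}.

\begin{lemma}\label{Lem:hit}
Let $\Lambda$ be a graph with maximum degree at most 4. Let $\mathcal F$ be a family of $r$-subsets of $V(\Lambda)$, repetitions allowed, such that each vertex lies in at most $2r$ of them. Then some independent set of $\Lambda$ meets every set in $\mathcal F$.
\end{lemma}

\begin{proof}
Mark each vertex independently with probability $1/5$, and let $I$ consist of the marked vertices with no marked neighbour. Each vertex is in $I$ with probability at least $\frac15(\frac45)^4>0.08$.

A ball of radius 2 has at most 17 vertices, so each $A\in\mathcal F$ contains $294$ vertices at pairwise distance at least 3. These belong to $I$ independently. Hence $A\cap I=\emptyset$ with probability less than $0.92^{294}<10^{-10}$. This event is mutually independent of all but at most $17r\cdot 2r<10^9$ of the others, and the Local Lemma applies.
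\end{proof}

\noindent{\bf Proof of Theorem~\ref{Thm:main}.}
Let $G$ be the graph, and let $s=\lfloor k/K\rfloor$. We may assume $s\geq 1$. Let $X$ be the set of internal vertices of $P$ with fewer than $K$ outside neighbours, and suppose that $|X|<s$. Add the edge $xy$ if it is absent. Then $C=P+xy$ is longest among the cycles through $xy$. Orient $C$, and write $v^-$ and $v^+$ for the two neighbours of $v$ along $C$.

If $X\neq\emptyset$, then $s\geq 2$, and each $v\in X$ has more than $k-K>6s$ neighbours on $C$. So we can greedily choose for each $v\in X$ a chord $vg(v)$, called its \emph{guard}, such that the vertices $g(v)$ have distance at least 2 along $C$ from each other and from $X\cup\{x,y\}$. Let $W$ be the set of vertices at distance at most 1 along $C$ from $X\cup g(X)\cup\{x,y\}$. Then $|W|\leq 6s$.

Contract each component of $G-V(C)$ to a single vertex, called a \emph{connector}. Let $G^*$ be the simple graph formed by $C$, the guards, and the edges between $C$ and the connectors. An edge $vf$ is \emph{double} if $v$ has at least two neighbours in the component $f$.

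By the maximality of $P$, no connector is adjacent to two consecutive vertices of $P$. So the neighbourhood of a connector is a vertex cut of $G$ and has at least $k$ vertices. In particular,
\begin{equation}\label{Eq:many}
\text{every connector has at least $Ks/2>6RMs+1$ neighbours in $V(C)\setminus W$.}
\end{equation}

Consider a vertex $v\in V(C)\setminus(X\cup\{x,y\})$. If $v$ lies on a double edge, we call it \emph{thick} and fix one double edge $v\varphi(v)$. Otherwise we call it \emph{thin}. A thin vertex is adjacent to at least $K$ connectors.

\medskip
\noindent{\bf Step 1. Centres.}
\medskip

We shall call certain connectors and certain vertices of $C$ \emph{centres}. A centre that is a connector is an \emph{outer centre}, and a centre on $C$ is a \emph{hub}. Each centre receives a set of \emph{candidates} in $V(C)\setminus W$, and is joined to each of them by a path of length 1 or 2 called a \emph{link}. Links at outer centres are always single edges.

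\medskip
(i) \emph{Early centres.} Call a thin vertex \emph{poor} if it is adjacent to fewer than $R$ of the centres chosen so far. As long as some connector that is not yet a centre has $L$ poor neighbours, make it a centre and record $L$ such neighbours. Each vertex is recorded at most $R$ times.

If at least $L/2$ of the vertices recorded for a centre lie outside $W$, these are its candidates. Otherwise call the centre \emph{special}. There are at most $12sR/L\leq s$ special centres. By (\ref{Eq:many}), we can give each of them $4mr$ neighbours outside $W$ as candidates, with these sets pairwise disjoint.

\medskip
(ii) \emph{Owners and targets.} From now on, ``poor'' refers to the end of (i). Each poor vertex is adjacent to at least $K-R\geq RL$ connectors that are not centres, and each such connector has fewer than $L$ poor neighbours. By Hall's theorem, we can assign to each poor vertex $R$ adjacent connectors that are not centres, with none assigned twice. The vertex is the \emph{owner} of these connectors. If a connector of the form $\varphi(v)$ is not a centre and has no owner, let one thick vertex $v$ with this value of $\varphi$ be its owner. Each vertex owns at most $R$ connectors.

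Give each owned connector $M$ \emph{targets}, chosen among its neighbours outside $W$ other than its owner. By (\ref{Eq:many}), we can do this so that two connectors have disjoint target sets whenever they have the same owner or both owners lie in $W$.

\medskip
(iii) \emph{Hubs.} Initially all owned connectors are \emph{unserved}. As long as some vertex $h$ is a target of at least $L$ unserved connectors with owners outside $W$, make $h$ a hub. The owners $v$ of these connectors $f$ are distinct; they are the candidates of $h$, with links $hfv$. Then declare every unserved connector $f$ having $h$ as a target to be served, and put $h(f)=h$. A served connector is called a \emph{relay}. Each vertex is a candidate of at most $R$ hubs.

\medskip
(iv) \emph{Late centres.} Make each owned connector that is still unserved an outer centre, with its targets as candidates. Each vertex is a candidate of at most $L$ late centres.

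\medskip
Let every vertex give weight to the centres of which it is a candidate: $1/(4R)$ to each non-special early centre and to each hub, $1/4$ to each special centre, and $1/(4L)$ to each late centre. A vertex gives at most 1 in total, and a centre receives at least $mr$. By Hall's theorem, the centres have pairwise disjoint sets of $mr$ candidates.

Split each of these sets into $m$ sets of size $r$, and apply Lemma~\ref{Lem:hit} to the square of $C$. We obtain a set $Z\subseteq V(C)\setminus W$ whose vertices have pairwise distance at least 3 along $C$, and which is partitioned among the centres so that each centre has $m$ of its candidates. We call these the \emph{members} of the centre. The vertices $z^-,z^+$ with $z\in Z$ are all distinct, and none of them is in $Z$.

\begin{claim}\label{Cl:tie}
Let $D$ be a cycle of $G^*$ containing $xy$ and $V(C)\setminus Z$, and let $Z_D=Z\setminus V(D)$. Then $D$ contains every edge of $C-Z_D$, and it uses no guard and no double edge.
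\end{claim}

\begin{proof}
Let $d=|Z_D|$, and suppose that $D$ uses $q$ connectors and $p$ guards. Then $D$ has length $|V(C)|-d+q$, and it omits exactly $d+q+p$ edges of $C$.

Among the omitted edges are the $2d$ edges at $Z_D$. For each guard $vg(v)$ on $D$, an edge of $C$ at $g(v)$ is omitted, and if $p\geq 1$, an edge of $C$ at a vertex of $X$ is omitted as well. All these edges are distinct, by the choice of the guards and because $Z\cap W=\emptyset$. Hence $q\geq d$, and the inequality is strict if $p\geq 1$ or if any other edge of $C$ is omitted.

Replacing each connector by a path in its component turns $D$ into a cycle of $G$ through $xy$ that is at least as long as $D$. It can be made longer than $D$ if $D$ uses a double edge. The claim now follows from the maximality of $C$.
\end{proof}

Thus a member on such a cycle $D$ uses both of its edges on $C$. The vertices of $C$ adjacent on $D$ to a connector are exactly the vertices $z^-,z^+$ with $z\in Z_D$, and each of them is adjacent on $D$ to exactly one connector.

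\medskip
\noindent{\bf Step 2. Options.}
\medskip

Call a thin vertex \emph{mobile} if it is not a hub. We give each mobile vertex $v$ a set of $R$ centres, called its \emph{options}, and a link to each of them. If $v$ is not poor, we take $R$ early centres adjacent to it. If $v$ is poor, each connector $f$ owned by $v$ gives one option: either $f$ is a late centre, with link $vf$, or $f$ is a relay and the option is $h(f)$, with link $vfh(f)$. These options are distinct, since the target sets involved are disjoint.

Choose a set $A(v)$ of $R/2$ options for each mobile $v$, so that $A(z^-)\cap A(z^+)=\emptyset$ for all $z\in Z$. Here $A(v)=\emptyset$ if $v$ is not mobile. Define a digraph $\Delta$ on the centres by drawing an arc from $c$ to $c'$ if $c$ has a member $z$ with $c'\in A(z^+)$ or $c'=z^+$. Its out-degrees are at most $mR$.

We shall pass to subsets $A^*(v)\subseteq A(v)$. Given these, a set $Y$ of centres, and a member $z$ of a centre in $Y$, we say that $z$ is
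\begin{itemize}
\item \emph{$Y$-closed} if $z^+$ is a hub in $Y$, or $z^+$ is not a hub and $A^*(z^+)\subseteq Y$;
\item \emph{$Y$-open} if $z^+$ is a hub not in $Y$, or $|A^*(z^+)\setminus Y|>r$.
\end{itemize}

\begin{claim}\label{Cl:thin}
The sets $A^*(v)$ can be chosen so that $|A^*(v)|\geq r+1$ for all mobile $v$, and the following holds. Whenever $\Delta[Y]$ is strongly connected, at least $m|Y|/8$ members of centres in $Y$ are $Y$-closed or $Y$-open.
\end{claim}

\begin{proof}
For each $z\in Z$ with $z^+$ mobile, split $A(z^+)$ into $2r$ blocks of size $r+1$. Independently for each $z$, let $A^*(z^+)$ be $A(z^+)$ with probability $1/2$, and a uniformly random block otherwise. For all other vertices put $A^*(v)=A(v)$.

Fix $Y$ and a member $z$ of a centre in $Y$. If $z^+$ is not mobile, then $z$ is always $Y$-closed or $Y$-open. If $|A(z^+)\setminus Y|>r$, then $z$ is $Y$-open with probability at least $1/2$. In the remaining case at least $r$ blocks lie in $Y$, and $z$ is $Y$-closed with probability at least $1/4$. By the Chernoff bound, the event $B_Y$ that the claim fails for $Y$ has probability at most $e^{-m|Y|/32}$. It is mutually independent of the events $B_{Y'}$ with $Y'\cap Y=\emptyset$.

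A strongly connected set of size $j$ containing a given centre $c$ has a spanning out-tree rooted at $c$. There are at most $4^j$ ordered rooted trees on $j$ vertices, so there are at most $(4mR)^j$ such sets. Put $\lambda_Y=(16mR)^{-|Y|}$. Then $\sum_{Y\ni c}\lambda_Y\leq\sum_{j\geq1}4^{-j}=1/3$ for each $c$. Therefore
$$\lambda_Y\prod_{Y'\cap Y\neq\emptyset}(1-\lambda_{Y'})\geq \lambda_Y(2/3)^{|Y|}=(24mR)^{-|Y|}\geq e^{-m|Y|/32},$$
and the general Local Lemma applies.
\end{proof}

\noindent{\bf Step 3. An extremal cycle.}
\medskip

Call a cycle of $G^*$ \emph{admissible} if it contains $xy$ and $V(C)\setminus Z$, and each connector $f$ on it is of one of the following kinds:
\begin{itemize}
\item an outer centre whose two neighbours $v$ on the cycle are mobile and satisfy $f\in A^*(v)$;
\item a relay whose neighbours on the cycle are its owner $v$ and $h(f)$, where $v$ is mobile and $h(f)\in A^*(v)$.
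\end{itemize}
The cycle $C$ is admissible. Choose an admissible cycle $D$ with $|Z_D|$ maximum.

The members in $Z_D$ are \emph{dropped}, and the others are \emph{kept}. For a dropped member $z$, each of $z^-,z^+$ is a hub or is mobile, and in the latter case we call it a \emph{mover}. Each mover $e$ is joined on $D$ by a link to a centre $c(e)\in A^*(e)$. A centre is \emph{active} if it is an outer centre on $D$, or a hub of the form $z^-$ or $z^+$ with $z$ dropped. An active outer centre equals $c(e)$ for exactly two movers $e$, an active hub for exactly one, and no other centre for any.

Call a centre \emph{exhausted} if all its members are dropped.

\begin{claim}\label{Cl:exit}
The exhausted centres can be listed as $c_1,\ldots,c_\ell$ so that each $c_i$ has a set $Z_i$ of $r$ members that are $Y_i$-open, where $Y_i=\{c_i,\ldots,c_\ell\}$.
\end{claim}

\begin{proof}
It suffices to show that every non-empty set $Y$ of exhausted centres contains a centre with $r$ members that are $Y$-open. Let $Y'$ be a strong component of $\Delta[Y]$ with no arc to $Y\setminus Y'$.

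If a member $z$ of a centre in $Y'$ is $Y'$-closed, then, since $z$ is dropped, $z^+$ is either a hub in $Y'$ or a mover with $c(z^+)\in Y'$. So there are at most $2|Y'|$ such members. By Claim~\ref{Cl:thin}, at least $(m/8-2)|Y'|\geq r|Y'|$ members are $Y'$-open. They are also $Y$-open, by the choice of $Y'$, and some centre of $Y'$ has $r$ of them.
\end{proof}

For each mover $e$, choose a set $U(e)\subseteq A^*(e)\setminus\{c(e)\}$ of size $r$. If $e=z^+$ with $z\in Z_i$, choose it disjoint from $Y_i$, which is possible because $z$ is $Y_i$-open.

Form a directed multigraph on the active centres with an arc from $c(e)$ to each active centre in $U(e)$, for each mover $e$. Its out-degrees are at most $2r$, so each of its non-empty induced subgraphs has a vertex of in-degree at most $2r$. By repeatedly removing such a vertex and placing it last among those remaining, we order the active centres so that each receives at most $2r$ arcs from earlier ones. Call a mover $e$ \emph{needy} if $U(e)$ consists only of active centres later than $c(e)$. Each centre lies in $U(e)$ for at most $2r$ needy movers $e$.

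Now define a graph $\Lambda$ on the active centres and the dropped members. For each dropped $z$, join $z$ to $c(e)$ for each mover $e\in\{z^-,z^+\}$. If both $z^-$ and $z^+$ are movers, also join $c(z^-)$ to $c(z^+)$; these are distinct since $A(z^-)\cap A(z^+)=\emptyset$. The graph $\Lambda$ has maximum degree at most 4. By Lemma~\ref{Lem:hit}, it has an independent set $I$ meeting every $Z_i$ and every $U(e)$ with $e$ needy. Fix $z_i\in Z_i\cap I$ for each $i$.

Move the centres in $I$ to the front of the order, and denote the new order by $\prec$. Call a mover $e$ \emph{anchored} if $c(e)\in I$. For each mover $e$ that is not anchored, we can choose $t(e)\in U(e)$ such that
\begin{equation}\label{Eq:order}
t(e)\text{ is not active, or }t(e)\prec c(e).
\end{equation}
Indeed, if $e$ is needy we take $t(e)\in I$, and otherwise we take a centre that is inactive or was already earlier than $c(e)$.

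\medskip
\noindent{\bf Step 4. The parity argument.}
\medskip

Let $H$ be the subgraph of $G^*$ formed by the following edges:
\begin{itemize}
\item[(H1)] the link from each centre to each of its members;
\item[(H2)] the guards, the edge $v\varphi(v)$ for each thick $v$, and the edge $fh(f)$ for each relay $f$ not on $D$;
\item[(H3)] for each mobile $v\notin Z$ that is not a mover, its link to one centre in $A^*(v)$;
\item[(H4)] for each mover $e$ that is not anchored, its link to $t(e)$;
\item[(H5)] for each anchored mover $e$, the edge of $C$ from $e$ to its dropped neighbour;
\item[(H6)] the edges $z_iz_i^+$ for $1\leq i\leq\ell$.
\end{itemize}
No edge of $H$ lies on $D$. This follows from Claim~\ref{Cl:tie} and two facts: $t(e)\neq c(e)$, and a relay lies on $D$ only if it is on the link from a mover $e$ to $c(e)$. Moreover, since $I$ is independent in $\Lambda$,
\begin{equation}\label{Eq:one}
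\text{each dropped member is incident with at most one edge of $E(C)\cap E(H)$.}
\end{equation}

Let $T$ consist of the vertices of $V(C)\setminus(Z\cup\{x,y\})$ and the active outer centres. Call the kept members and the relays on $D$ \emph{roots}. The roots lie on $D$ and are not in $T$.

\begin{claim}\label{Cl:root}
Every vertex of $T$ is joined to a root by a path in $H$.
\end{claim}

\begin{proof}
We first show that every centre is joined to a root. A centre that is not exhausted is joined to a kept member by (H1). An exhausted centre $c_i$ is joined to $z_i^+$ by (H1) and (H6). Since $z_i$ is $Y_i$-open, $z_i^+$ is either a hub outside $Y_i$ or a mover. In the latter case it is not anchored, because $z_i\in I$, so (H4) joins it to $t(z_i^+)\notin Y_i$. Thus $c_i$ is joined to a centre that is not exhausted or to some $c_j$ with $j<i$, and we conclude by induction on $i$. By (H1), every member is also joined to a root.

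Now let $v\in T$ not be a centre. If $v$ is mobile, it is joined to a centre or a member by (H3), (H4) or (H5). If $v$ is thick, then $\varphi(v)$ is an outer centre, a relay on $D$, or a relay joined to a hub by (H2). Finally, if $v\in X$, its guard joins it to $g(v)$, which lies in $T\setminus X$ and has already been dealt with.
\end{proof}

Choose one such path for each vertex of $T$, and let $F$ be the symmetric difference of their edge sets. The odd vertices of $D\cup F$ are the vertices of $T$ and possibly some roots, so they all lie on $D$. Also $T\neq\emptyset$, since it contains the neighbour of $x$ on $P$. By Lemma~\ref{Lem:parity}, $D\cup F$ has a cycle $D'\neq D$ containing $xy$ and $T$. In particular, Claim~\ref{Cl:tie} applies to $D'$.

We check that $D'$ is admissible. By Claim~\ref{Cl:tie}, an edge of $D'$ at a connector is not double and does not end in $Z$. At an outer centre $f$, every such edge of $D\cup H$ ends at a mobile vertex $v$ with $f\in A^*(v)$. At a relay $f$, the only such edges are $fh(f)$ and possibly the edge to its owner $v$, and the latter is present only if $v$ is mobile and $h(f)\in A^*(v)$. No other connector is incident with an edge of $D\cup H$. So $D'$ is admissible.

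A member on $D'$ uses both of its edges on $C$. By (\ref{Eq:one}), no dropped member can do so, and hence $Z_D\subseteq Z_{D'}$. The choice of $D$ now gives $Z_{D'}=Z_D$. Therefore $D'$ has the same movers and the same active hubs as $D$. It also contains every active outer centre of $D$, since these belong to $T$. Thus on $D'$ each active outer centre is linked to exactly two movers and each active hub to exactly one, just as on $D$. This accounts for all the movers.

On $D'$, each mover $e$ is linked either to $c(e)$ or, if it is not anchored, to $t(e)$. Since $D'\neq D$, some active centre loses one of its movers. Let $c$ be the last such centre in the order $\prec$. The number of movers at $c$ is unchanged, so $c$ gains a mover $e$, and $t(e)=c$. Then $c(e)$ loses $e$, while $c\prec c(e)$ by (\ref{Eq:order}). This contradicts the choice of $c$ and completes the proof.\hfill$\square$

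\section{Concluding remarks}\label{Sec:remarks}

\subsection{Some corollaries}

If $C$ is longest among the cycles through an edge $xy$, then $C-xy$ is a longest $(x,y)$-path. So Theorem~\ref{Thm:main} gives the following statement, which covers every longest cycle and also allows an edge to be prescribed.

\begin{corollary}\label{Cor:cycle}
Let $G$ be a $k$-connected graph with minimum degree $\delta$, and let $C$ be longest among the cycles through a given edge. Then at least $\lfloor k/K\rfloor$ vertices of $C$ are each incident with at least $\delta-K-1$ chords of $C$.
\end{corollary}

\begin{proof}
A vertex of $C$ with at most $K-1$ outside neighbours has at least $\delta-K+1$ neighbours on $C$, and only two of them are joined to it by edges of $C$.
\end{proof}

Each chord has two ends, so Corollary~\ref{Cor:chords} follows. In particular, Conjecture~\ref{Conj:Thomassen} holds for all $(K+2)$-connected graphs. A Hamilton cycle of $K_{k+1}$ has $(k+1)(k-2)/2$ chords, so we also obtain the following.

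\begin{corollary}
The minimum number of chords of a longest cycle in a $k$-connected graph is $\Theta(k^2)$ as $k\to\infty$.
\end{corollary}

\subsection{Open problems}

We have made no attempt to optimize $K$. By Theorem~\ref{Thm:example}, 2-connectivity does not give a vertex with a bounded number of outside neighbours, whereas $K$-connectivity does.

\begin{prob}
What is the least $k$ for which there is a constant $d$ such that every longest cycle in a $k$-connected graph has a vertex with at most $d$ outside neighbours? Can one take $d=0$ when $k$ is large?
\end{prob}

The proof of Theorem~\ref{Thm:main} uses many outside neighbours to give each mover a link other than its current one, and we do not see how to avoid this. The proof also gives no efficient algorithm, because the second cycle in Lemma~\ref{Lem:parity} is found in an auxiliary graph of exponential size.

\begin{prob}
Given a chordless cycle in a $(K+2)$-connected graph, can a longer cycle be found in polynomial time?
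\end{prob}

\end{document}
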